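# A closed-form example for the sharp De Giorgi–Nash–Moser exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra proved that in dimension $n\ge3$ the Hölder exponent in the De Giorgi–Nash–Moser theorem can be exponentially small in the ellipticity constant $K$. We give a short proof by direct differentiation. The solution, the coefficients and the exponent $e^{-K/10}$ are given by elementary formulas, and no eigenvalue problem is solved. The same computation also gives Guerra's counterexample to De Giorgi's continuity conjecture for non-uniformly elliptic equations.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$. We consider weak solutions $u\in W^{1,2}(B)$ of

$$
\operatorname{div}(A\nabla u)=0\quad\text{in }B, \tag{1}
$$

where $A$ is measurable and symmetric, with $K^{-1}I\le A\le KI$ almost everywhere.

### Known results

By De Giorgi [3] and Nash [8], solutions are locally Hölder continuous with an exponent depending only on $n$ and $K$. The Bombieri–Giusti form [1] of Moser's Harnack inequality [7] gives an exponent at least $\exp(-C_nK)$. In the plane the optimal exponent is $1/K$ [6, 9]. For $n\ge 3$, the examples of Piccinini and Spagnolo [9] have exponent of order $K^{-2}$, and the optimal exponent was long conjectured to be algebraic in $K$.

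Guerra [4, Theorem 1.1] disproved this conjecture. For all $n\ge3$ and $\gamma\ge1$, he constructed a symmetric $A$ with $K=C_n\gamma$ and a nonzero positively $\alpha$-homogeneous weak solution with $0<\alpha\le\exp(-c_nK)$.

His is the only earlier proof I know of. It starts from a nonsymmetric operator and reduces the equation to an eigenvalue problem for a weighted Laplacian on the sphere. It then shows that the first positive eigenvalue depends continuously on the weight and is exponentially small. The exponent comes from the intermediate value theorem, and the solution from the existence and regularity of an eigenfunction. Finally, the singularity at the origin is removed and the operator is symmetrized.

### What is new

We prove Guerra's theorem at full strength, with an explicit solution and constants independent of the dimension.

**Theorem 1.** *Let $n\ge3$ and $\gamma\ge1$, and put*

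$$
K=10\gamma,\qquad \alpha=e^{-\gamma}=e^{-K/10}.
$$

*The positively $\alpha$-homogeneous function*

$$
u(x)=\operatorname{sgn}(x_n)\,|x|^{\alpha}\left(1-e^{-\gamma|x_n|/|x|}\right)
$$

*belongs to $W^{1,2}(B)$. It is a weak solution of (1) for a measurable symmetric matrix field $A$ with $K^{-1}I\le A\le KI$ almost everywhere.*

Since $u(re_n)=(1-\alpha)r^\alpha$, this solution is not Hölder continuous at the origin with any exponent greater than $\alpha$.

To prove the theorem, we write down a vector field $F$ that is divergence free because it is a curl, and we check the single inequality

$$
|\nabla u|^2+|F|^2\le K\,\nabla u\cdot F. \tag{2}
$$

A rank-one formula then gives a symmetric $A$ with $A\nabla u=F$. The proof uses no spectral theory, no elliptic regularity and no existence theorem. The key estimate is $e^y\ge1+y$.

In Section 3 we let $\gamma$ depend on $|x|$. This gives a short proof of the second theorem of [4], again with a solution in closed form.

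**Credit.** Pairs consisting of a gradient and a divergence-free field, coupled by an inequality such as (2), are the quasiharmonic fields of Iwaniec and Sbordone [5]. It is known that such pairs come from elliptic equations; see also Capone [2] and compare [4, Lemma 2.1]. We reprove this using the symmetric rank-one formula familiar from quasi-Newton methods.

The shape of the solution, nearly constant on two opposite caps with a transition at the equator, comes from [4]. The appendix of [4] also prescribes an angular profile, $\tanh(\gamma x_n/|x|)$, and fits the coefficients to it. There the flux is found by solving a differential equation, and the radial profile by a fixed-point argument. The contribution here is the closed-form pair $(u,F)$, in which one exponential serves both as the profile of $u$ and as a stream function for $F$.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $K>0$ and let $E,F\in\mathbb R^n$ satisfy $E\neq0$ and $|E|^2+|F|^2\le K\,E\cdot F$. Put $G=KE-F$. Then*

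$$
A=KI-\frac{G\otimes G}{G\cdot E} \tag{3}
$$

*is a well-defined symmetric matrix with $AE=F$ and $K^{-1}I\le A\le KI$.*

*Proof.* The hypothesis says that $G\cdot F\ge|E|^2$. Hence $K\,G\cdot E=|G|^2+G\cdot F>0$, so $A$ is well defined, and $AE=KE-G=F$. Also $G\cdot E\le K|E|^2$, because $E\cdot F>0$. The matrix $A$ equals $KI$ on $G^\perp$, and its remaining eigenvalue is

$$
K-\frac{|G|^2}{G\cdot E}=\frac{G\cdot F}{G\cdot E}\in[K^{-1},K]. \qquad\square
$$

**Step 1: the flux.** Write $x=(x',x_n)\in\mathbb R^{n-1}\times\mathbb R$, $r=|x|$ and $t=|x_n|/r\in[0,1]$. Define

$$
h=r^{\alpha-1}e^{-\gamma t},\qquad Z=\frac{h\,x'}{n-1},\qquad F=\big(-\partial_nZ,\ \operatorname{div}_{x'}Z\big). \tag{4}
$$

Both $u$ and $Z$ are positively $\alpha$-homogeneous and locally Lipschitz on $\mathbb R^n\setminus\{0\}$. In $B$ they are therefore bounded, with gradients $O(1/r)$, so they belong to $W^{1,2}(B)$. Thus $F\in L^2(B)$. Since distributional derivatives commute, $\operatorname{div}F=0$ in the sense of distributions on all of $B$.

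**Step 2: differentiation.** Let $R$ be the reflection in $\{x_n=0\}$. Since $u\circ R=-u$ and $Z\circ R=Z$, we have $\nabla u(Rx)=-R\nabla u(x)$ and $F(Rx)=-RF(x)$. It therefore suffices to prove (2) where $x_n>0$. There we set

$$
\omega=\nabla r=\frac xr,\qquad \tau=r\nabla t=e_n-t\omega,\qquad s=1-t^2 .
$$

Then $|\omega|=1$, $\omega\cdot\tau=0$ and $|\tau|^2=\tau\cdot e_n=s$. The product rule in (4) gives

$$
(n-1)F=\big((n-1)h+x\cdot\nabla h\big)e_n-(\partial_nh)\,x. \tag{5}
$$

Insert $r\nabla h=h\big((\alpha-1)\omega-\gamma\tau\big)$ and $e_n=t\omega+\tau$ into (5), and differentiate $u=r^\alpha(1-e^{-\gamma t})$. The result is

$$
\nabla u=h\,(p\,\omega+\gamma\,\tau),\qquad F=h\,(q\,\omega+\kappa\,\tau),
$$

where

$$
p=\alpha(e^{\gamma t}-1),\qquad q=t+\frac{\gamma s}{n-1},\qquad \kappa=\frac{n-2+\alpha}{n-1}. \tag{6}
$$

Because $\alpha=e^{-\gamma}$ and $n\ge3$,

$$
0\le p\le1,\qquad t\le q\le t+\tfrac12\gamma s,\qquad \tfrac12\le\kappa\le1 .
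$$

**Step 3: the inequality.** Put $D=pq+\kappa\gamma s$, so that $\nabla u\cdot F=h^2D$. Then $D\ge pt+\frac12\gamma s$. Since $e^y\ge1+y$ and $\alpha\le\frac12$, we have

$$
p=e^{-\gamma(1-t)}-\alpha\ge\tfrac12-\gamma(1-t).
$$

Using first $p\ge0$ and then this last bound, we get

$$
D\ge\tfrac12\gamma s
\qquad\text{and}\qquad
D\ge\tfrac12\big(t+\gamma(1-t)^2\big)\ge\tfrac12(t^2-t+1)\ge\tfrac38. \tag{7}
$$

Consequently, as $t^2+s=1$ and $\gamma\ge1$,

$$
\begin{aligned}
h^{-2}\big(|\nabla u|^2+|F|^2\big)
&\le 1+\gamma^2s+\big(t+\tfrac12\gamma s\big)^2+s\\
&\le 2+\tfrac94\gamma^2s
\le\big(\tfrac{16}3+\tfrac92\gamma\big)D
\le10\gamma D .
\end{aligned} \tag{8}
$$

This proves (2) with $K=10\gamma$. Moreover $\nabla u\neq0$, since $D>0$.

For $x_n\ne0$, define $A(x)$ by (3) with $E=\nabla u(x)$ and $F=F(x)$. This matrix field is continuous off the hyperplane $\{x_n=0\}$, hence measurable. By Lemma 2 it is symmetric, $K^{-1}I\le A\le KI$, and $A\nabla u=F$. By Step 1, $u$ is a weak solution of (1). $\blacksquare$

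**Remark (the choice of $\alpha$ and the role of $n\ge3$).** On the $x_n$-axis we have $\tau=0$, so $\nabla u$ and $F$ are both radial. Their lengths are $\alpha(1-e^{-\gamma})r^{\alpha-1}$ and $e^{-\gamma}r^{\alpha-1}$. The choice $\alpha=e^{-\gamma}$ makes these comparable. Since (2) is only an inequality, no exact matching is needed, and this is why the eigenvalue problem disappears. The essential use of $n\ge3$ is the bound $\kappa\ge\frac12$. For $n=2$ one would have $\kappa=\alpha$.

## 3. A discontinuous solution from the same computation

This section is not needed for Theorem 1.

Suppose now that $I\le A(x)\le\Lambda(x)I$ with $\Lambda$ integrable. Following [4], let $H^1(B,A)$ and $H^1_0(B,A)$ be the completions of the $C^1$ functions of finite norm and of $C^1_c(B)$, respectively, in the norm

$$
\|w\|_A^2=\int_B\big(A\nabla w\cdot\nabla w+\Lambda w^2\big)\,dx .
$$

A weak solution of (1) is a function $u\in H^1(B,A)$ such that $\int_BA\nabla u\cdot\nabla\varphi\,dx=0$ for all $\varphi\in H^1_0(B,A)$.

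De Giorgi conjectured that weak solutions are continuous if $\int_Be^{\Lambda}\,dx<\infty$; see [4, §1.2] for the history. Guerra [4, Theorem 1.2] disproved this with $\Lambda=C_n\log^2(e+\log\frac1{|x|})$. Here is an explicit version of his result. The idea of letting $\gamma$ grow like $\log\log\frac1{|x|}$ is taken from [4].

**Theorem 3.** *Let $n\ge3$, and put $\ell=16+\log\frac1{|x|}$ and $\Lambda=8100\log^2\big(e+\log\frac1{|x|}\big)$. There is a measurable symmetric matrix field $A$, with $I\le A\le\Lambda I$ almost everywhere in $B$, for which*

$$
u(x)=\operatorname{sgn}(x_n)\,e^{1/\ell}\left(1-\ell^{-2|x_n|/|x|}\right)
$$

*belongs to $H^1(B,A)$ and is a weak solution of (1). No representative of $u$ is continuous at the origin.*

*Proof.* As $x\to0$ in the cones $\{\pm x_n>|x|/2\}$, we have $u(x)\to\pm1$. This proves the last assertion.

Introduce the following functions of $r\in(0,1)$:

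$$
\gamma=2\log\ell\ge1,\qquad \alpha=e^{-\gamma}=\ell^{-2},\qquad a=e^{1/\ell},\qquad \delta=\frac2\ell\le\frac18 .
$$

Then $ra'=\alpha a$, $r\gamma'=-\delta$ and $u=\operatorname{sgn}(x_n)\,a\,(1-e^{-\gamma t})$. In place of (4), set

$$
h=\frac ar\,e^{-\gamma t},\qquad Z=\frac{\gamma h\,x'}{n-1},\qquad F=\big(-\partial_nZ,\ \operatorname{div}_{x'}Z\big).
$$

The functions $u$ and $Z$ are locally Lipschitz on $B\setminus\{0\}$. They are $O(\gamma)$ and their gradients are $O(\gamma^2/r)$. Since $n\ge3$, they belong to $W^{1,5/2}(B)$. As before, $\operatorname{div}F=0$ in $B$ in the sense of distributions.

*Ellipticity.* By reflection we may again assume $x_n>0$. Define $p,q,\kappa$ by (6) and put $D=pq+\kappa\gamma s$, using the values of $\gamma$ and $\alpha$ at the given point. The bounds on these numbers in Section 2 used only $\gamma\ge1$, $\alpha=e^{-\gamma}$ and $0\le t\le 1$, so they still hold.

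With $\varepsilon=\delta(t-1/\gamma)$, so that $|\varepsilon|\le\frac18$, we have

$$
r\nabla(\gamma h)=\gamma h\big((\alpha+\varepsilon-1)\omega-\gamma\tau\big).
$$

Differentiating $u$, and using (5) with $\gamma h$ in place of $h$, we find

$$
\nabla u=h\big((p-\delta t)\,\omega+\gamma\,\tau\big),\qquad
\frac F\gamma=h\Big(q\,\omega+\frac{n-2+\alpha+\varepsilon}{n-1}\,\tau\Big).
$$

The two coefficients that have changed still have absolute value at most $1$. Hence the estimate (8) gives

$$
|\nabla u|^2+|F/\gamma|^2\le10\gamma h^2D.
$$

On the other hand, by (7),

$$
h^{-2}\,\nabla u\cdot\frac F\gamma
=D-\delta tq+\frac{\varepsilon\gamma s}{n-1}
=D-\delta\Big(t^2+\frac s{n-1}\Big)
\ge D-\frac18\ge\frac23D .
$$

So Lemma 2 applies at each point to the pair $(\nabla u,F/\gamma)$, with $K=15\gamma$. Multiplying the resulting matrix by $15\gamma$, we obtain a measurable symmetric $A$ with

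$$
A\nabla u=15F,\qquad I\le A\le225\gamma^2I=900(\log\ell)^2I\le\Lambda I .
$$

The last inequality holds because $\ell\le(e+\log\frac1r)^3$.

*The weak formulation.* Since $\Lambda\in L^5(B)$, Hölder's inequality gives $\|w\|_A\le C\|w\|_{W^{1,5/2}(B)}$. As $C^\infty(\overline B)$ is dense in $W^{1,5/2}(B)$, it follows that $u\in H^1(B,A)$. Finally,

$$
\int_BA\nabla u\cdot\nabla\varphi\,dx=15\int_BF\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in C_c^1(B).
$$

By the Cauchy–Schwarz inequality, the left side is continuous in $\varphi$ with respect to $\|\cdot\|_A$. It therefore vanishes for all $\varphi\in H^1_0(B,A)$. $\blacksquare$

## References

[1] E. Bombieri and E. Giusti, *Harnack's inequality for elliptic differential equations on minimal surfaces*, Invent. Math. 15 (1972), 24–46.

[2] C. Capone, *Quasiharmonic fields and Beltrami operators*, Comment. Math. Univ. Carolin. 43 (2002), 363–377.

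[3] E. De Giorgi, *Sulla differenziabilità e l'analiticità delle estremali degli integrali multipli regolari*, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25–43.

[4] A. Guerra, *On the sharp Hölder exponent in the De Giorgi–Nash–Moser theory*, arXiv:2606.28244 (2026).

[5] T. Iwaniec and C. Sbordone, *Quasiharmonic fields*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 18 (2001), 519–572.

[6] C. B. Morrey, *On the solutions of quasi-linear elliptic partial differential equations*, Trans. Amer. Math. Soc. 43 (1938), 126–166.

[7] J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.

[8] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[9] L. C. Piccinini and S. Spagnolo, *On the Hölder continuity of solutions of second order elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa (3) 26 (1972), 391–402.
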